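\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}
\title{Characteristic polynomials for localized 1D random band matrices
via a positive representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $n\times n$ Gaussian Hermitian band matrices with the variance profile
$J=(-W^2\Delta+1)^{-1}$ in dimension one. M.~Shcherbina and T.~Shcherbina proved, by the
spectral analysis of a non-self-adjoint transfer operator, that the normalized second mixed
moment of the characteristic polynomials tends to one if $1\ll W\le\sqrt{n/(C_*\log n)}$.
We give a short elementary proof, valid for all $1\le W\ll\sqrt n$. Up to an explicit factor, the
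moment is the characteristic function of the magnetization of a spin chain with a positive
weight, and the magnetization is small by an argument of Mermin--Wagner type.
\end{abstract}

\section{Introduction}
Let $H_n$ be a Hermitian $n\times n$ matrix, $n\ge3$, with centered jointly Gaussian entries
and the covariance
\begin{equation}\label{ban}
\mathbf{E}\big\{H_{jk}H_{lm}\big\}=\delta_{jm}\delta_{kl}J_{jk},\qquad
J=\left(-W^2\Delta+1\right)^{-1}.
\end{equation}
Here $\Delta$ is the periodic discrete Laplacian on $\{1,\dots,n\}$. The variances $J_{jk}$
decay exponentially on the scale $W$, which is called the band width. As $W,n\to\infty$, the
eigenvalues of such a random band matrix (RBM) are distributed with the density
(see \cite{BMP:91})
\begin{equation}\label{rho}
\rho(E)=(2\pi)^{-1}\sqrt{4-E^2},\quad E\in[-2,2].
\end{equation}

The interest in 1D RBM comes from the prediction \cite{CMI:90,FM:91} that their bulk
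eigenvectors are localized on the length $W^2$. The local eigenvalue statistics should
therefore be of GUE type for $W\gg\sqrt n$ and of Poisson type for $W\ll\sqrt n$. Much of this
picture is now established for various band ensembles. Delocalization and universality for
$W\ge n^{1/2+\varepsilon}$ are proved in \cite{YY:25,ER:25}. For Gaussian block models,
localization on the scale $W^2$ is proved in \cite{D:25}, Poisson statistics in \cite{FZ:26},
and the window $W\sim\sqrt n$ is described in \cite{GR:26}.

Before these works, the threshold had been found rigorously, by supersymmetry techniques (SUSY),
for the second correlation function of characteristic polynomials
\begin{equation}\label{F_2}
F_2(\lambda_1,\lambda_2)=\mathbf{E}\big\{\det(\lambda_1-H_n)\det(\lambda_2-H_n)\big\},
\qquad D_2=F_2(E,E).
\end{equation}
\begin{theorem}[\textbf{\cite{TSh:14,SS:17}}]\label{thm:old}
Let $E\in(-2,2)$. For the ensemble (\ref{ban}), uniformly in $\xi$ from compact subsets of
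$\mathbb{R}$,
\[
\lim_{n\to\infty}D_2^{-1}F_2\Big(E+\frac{\xi}{n\rho(E)},E-\frac{\xi}{n\rho(E)}\Big)=
\begin{cases}
\dfrac{\sin(2\pi\xi)}{2\pi\xi},& W^2=n^{1+\theta},\ 0<\theta\le1,\\[2mm]
1,& 1\ll W\le\sqrt{n/(C_*\log n)},
\end{cases}
\]
where $C_*$ is a sufficiently large constant.
\end{theorem}
The first case is due to T.~Shcherbina \cite{TSh:14}. The second one is the main theorem of
M.~Shcherbina and T.~Shcherbina \cite{SS:17}. They express $F_2$ through the $n$th power of a
transfer operator acting on functions of a $2\times2$ Hermitian matrix. The kernel of this
operator is complex and has two saddle points and a saddle surface, and most of \cite{SS:17} is
spent on its spectral gap and on the perturbation of its top eigenvalue. The same method was
later applied at the threshold \cite{TSh:20}, and to real symmetric \cite{TSh:sym} and
non-Hermitian \cite{SS:25} matrices. For the density of states, a simpler treatment of the
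corresponding transfer operator was given in \cite{DLS:21}.

The aim of this note is to prove the second case of Theorem \ref{thm:old} with no transfer
operator and no saddle point analysis. We obtain it from a non-asymptotic bound.
\begin{theorem}\label{thm:new}
For the ensemble (\ref{ban}) with $W\ge1$ and for all $E,x\in\mathbb{R}$ we have $D_2>0$ and
\begin{equation}\label{main}
0\le 1-e^{-nx^2}D_2^{-1}F_2(E+x,E-x)\le C_0\,Wn^{3/2}x^2,\qquad C_0=4\pi e^3.
\end{equation}
In particular, if $1\le W=o(\sqrt n)$ and $E\in(-2,2)$, then
\begin{equation}\label{lim}
\lim_{n\to\infty}D_2^{-1}F_2\Big(E+\frac{\xi}{n\rho(E)},E-\frac{\xi}{n\rho(E)}\Big)=1
\end{equation}
uniformly in $\xi$ from compact subsets of $\mathbb{R}$.
\end{theorem}
Thus neither the logarithm nor the condition $W\to\infty$ is needed.
\begin{remark}
Since (\ref{main}) is uniform in $E$, it also covers two arbitrary points
$\lambda_s=E+\xi_s/(n\rho(E))$, $s=1,2$, with bounded real $\xi_s$: in the same regime
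$F_2(\lambda_1,\lambda_2)/F_2(\lambda,\lambda)\to1$, where $\lambda=(\lambda_1+\lambda_2)/2$.
\end{remark}

As in \cite{TSh:14,SS:17}, we start from the dual representation of $F_2$ by a field of
$2\times2$ matrices. The main observation is that the complex weight of this field becomes
\emph{positive} once the diagonal entries are integrated out. To profit from this, we put the
difference $\lambda_1-\lambda_2$ off the diagonal. What remains is a chain of complex spins with
a $U(1)$ symmetry, and (\ref{lim}) says that this chain has no long-range order. The analogy
between RBM and spin systems is well known (see \cite{Sp:12}), and positivity lets us apply two
classical ideas from that field. The first, due to Mermin and Wagner \cite{MW:66,M:67}, is to
bound many Fourier modes from below by the magnetization and to sum these bounds. The second,
due to Pfister \cite{Pf:81}, is to rotate the spins in two opposite directions, so that the
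first order change of the energy cancels.

The note is arranged as follows. Section 2 gives the positive representation and reduces
Theorem \ref{thm:new} to the bound (\ref{main_M}) on the magnetization. Section 3 contains two
preliminary lemmas, from which this bound is derived in Section 4. The dual representation is
proved in the Appendix, so that no result of the papers cited above is assumed.

\section{Representation in the probabilistic form}
For $\phi\in\mathbb{C}^n$ set $\phi_0=\phi_n$, $\|\phi\|^2=\sum_{j=1}^n|\phi_j|^2$, and
\begin{equation}\label{Q}
Q(\phi)=(J^{-1}\phi,\phi)=W^2\sum_{j=1}^n|\phi_j-\phi_{j-1}|^2+\|\phi\|^2,\qquad
M(\phi)=\sum_{j=1}^n\phi_j.
\end{equation}
Take three independent centered Gaussian vectors: $a,b\in\mathbb{R}^n$, each with the covariance
$J$, and $\phi\in\mathbb{C}^n$ with the density $Z_0^{-1}e^{-Q(\phi)}$ with respect to the
Lebesgue measure $d\phi$. Then $\mathbf{E}\{\phi_j\bar\phi_k\}=J_{jk}$ and
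$\mathbf{E}\{\phi_j\phi_k\}=0$, and so
\begin{equation}\label{X}
X_j=\begin{pmatrix}a_j&\phi_j\\ \bar\phi_j&b_j\end{pmatrix}\quad\text{satisfy}\quad
\mathbf{E}\big\{(X_j)_{\alpha\beta}(X_k)_{\gamma\delta}\big\}
=J_{jk}\,\delta_{\alpha\delta}\delta_{\beta\gamma}.
\end{equation}
The following identity is a form of \cite{TSh:14}, Lemma 1 (for GUE see \cite{BH:00}). Its proof
is given in the Appendix.
\begin{proposition}[\textbf{\cite{TSh:14}}]\label{p:dual}
If $\Lambda$ is a complex $2\times2$ matrix with the eigenvalues $\lambda_1,\lambda_2$, then
\[
F_2(\lambda_1,\lambda_2)=\mathbf{E}\Big\{\prod_{j=1}^n\det(\Lambda-iX_j)\Big\}.
\]
\end{proposition}
Fix $E\in\mathbb{R}$ and consider the average over the diagonal entries only:
\[
\Phi(\phi)=\mathbf{E}_{a,b}\Big\{\prod_{j=1}^n\big((E-ia_j)(E-ib_j)+|\phi_j|^2\big)\Big\}.
\]
Expanding the product and using that $a$ and $b$ are independent and have the same law, we get
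\begin{equation}\label{Phi}
\Phi(\phi)=\sum_{S\subset\{1,\dots,n\}}m_S^2\prod_{j\notin S}|\phi_j|^2,\qquad
m_S=\mathbf{E}\Big\{\prod_{j\in S}(E-ia_j)\Big\},\quad m_\emptyset=1.
\end{equation}
The numbers $m_S$ are real, because $a$ and $-a$ have the same law. Hence $\Phi$ is a nonzero
polynomial in $|\phi_1|^2,\dots,|\phi_n|^2$, of degree $n$, with \emph{nonnegative} coefficients.
Nothing else about $\Phi$ will be needed. In particular,
\begin{equation}\label{mu}
\langle f\rangle=Z^{-1}\int f(\phi)\,\Phi(\phi)e^{-Q(\phi)}d\phi,\qquad
Z=\int\Phi(\phi)e^{-Q(\phi)}d\phi>0,
\end{equation}
is the expectation with respect to a probability measure on $\mathbb{C}^n$. This measure is
invariant under $\phi\to e^{i\theta}\phi$, $\theta\in\mathbb{R}$.
\begin{proposition}\label{p:char}
We have $D_2>0$, and for $x\in\mathbb{R}$
\begin{equation}\label{char}
D_2^{-1}F_2(E+x,E-x)=e^{nx^2}\big\langle\cos(2x\,\Re M)\big\rangle.
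\end{equation}
\end{proposition}
\textit{Proof.} For real $y$ the matrix
$\Lambda=\begin{pmatrix}E&-iy\\-iy&E\end{pmatrix}$ has the eigenvalues $E\pm iy$, and
\[
\det(\Lambda-iX_j)=(E-ia_j)(E-ib_j)+|\phi_j+y|^2.
\]
Denote $\mathbf{1}=(1,\dots,1)$. By (\ref{Q}),
$Q(\phi-y\mathbf{1})=Q(\phi)-2y\,\Re M(\phi)+ny^2$. Therefore Proposition \ref{p:dual} and the
shift $\phi\to\phi-y\mathbf{1}$ give
\[
F_2(E+iy,E-iy)=Z_0^{-1}\int\Phi(\phi+y\mathbf{1})e^{-Q(\phi)}d\phi
=\frac{Z}{Z_0}\,e^{-ny^2}\big\langle e^{2y\,\Re M}\big\rangle.
\]
At $y=0$ this yields $D_2=Z/Z_0>0$. The first and the last expressions are entire functions of
$y$, so they also coincide at $y=-ix$. Finally, $\langle\sin(2x\,\Re M)\rangle=0$ by the symmetry
$\phi\to-\phi$. $\square$

\begin{remark}
By Wick's formula, $m_S$ is the matching polynomial \cite{HL:72} of the complete graph on $S$
with the edge weights $J_{jk}$ (see \cite{ACM:16} for such Gaussian representations), and
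$D_2=\sum_Sm_S^2\,\mathrm{per}\{J_{jk}\}_{j,k\notin S}$. A related expansion in matching
polynomials and principal permanents is used for non-Hermitian matrices in \cite{HS:26},
Section 5.
\end{remark}

Now we can reduce Theorem \ref{thm:new} to a single estimate. Since $0\le1-\cos t\le t^2/2$, and
the symmetry $\phi\to i\phi$ gives $2\langle(\Re M)^2\rangle=\langle|M|^2\rangle$, we obtain from
(\ref{char})
\[
0\le1-e^{-nx^2}D_2^{-1}F_2(E+x,E-x)\le x^2\langle|M|^2\rangle.
\]
Thus (\ref{main}) follows from the bound
\begin{equation}\label{main_M}
\langle|M|^2\rangle\le C_0\,Wn^{3/2}.
\end{equation}
To deduce (\ref{lim}) from (\ref{main}), take $x=\xi/(n\rho(E))$. Then
\[
nx^2=\frac{\xi^2}{n\rho(E)^2},\qquad Wn^{3/2}x^2=\frac{\xi^2}{\rho(E)^2}\cdot\frac{W}{\sqrt n},
\]
and for $W=o(\sqrt n)$ both quantities tend to zero uniformly in bounded $\xi$.

\section{Preliminary results}
We shall make two changes of variables in (\ref{mu}): a dilation of the field and a twist of its
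phases.

\subsection{Analysis of the dilations}
\begin{lemma}\label{l:dil}
We have $\langle Q\rangle\le2n$, and for every $s\ge0$
\begin{equation}\label{dil}
\big\langle|M|^2e^{-sQ}\big\rangle\ge(1+s)^{-2n-1}\langle|M|^2\rangle.
\end{equation}
\end{lemma}
\textit{Proof.} Set $t=(1+s)^{-1/2}\le1$. By (\ref{Phi}), $\Phi(t\psi)\ge t^{2n}\Phi(\psi)$.
The substitution $\phi=t\psi$, $d\phi=t^{2n}d\psi$ gives for $p=0,1$
\[
\big\langle|M|^{2p}e^{-sQ}\big\rangle
=t^{2n+2p}Z^{-1}\int|M(\psi)|^{2p}\,\Phi(t\psi)e^{-Q(\psi)}d\psi
\ge(1+s)^{-2n-p}\langle|M|^{2p}\rangle.
\]
For $p=1$ this is (\ref{dil}). For $p=0$ we get
$\langle1-e^{-sQ}\rangle\le1-(1+s)^{-2n}\le2ns$. Dividing by $s$ and letting $s\downarrow0$, we
obtain $\langle Q\rangle\le2n$ by Fatou's lemma. $\square$

\subsection{Analysis of the twists}
For $k\in(2\pi/n)\mathbb{Z}$ define
\[
(T_k\phi)_j=e^{ikj}\phi_j,\qquad M_k(\phi)=M(T_k\phi)=\sum_{j=1}^ne^{ikj}\phi_j.
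\]
As $e^{ikn}=1$, the twist $T_k$ agrees with the convention $\phi_0=\phi_n$.
\begin{lemma}\label{l:tw}
For every $k\in(2\pi/n)\mathbb{Z}$
\begin{equation}\label{tw}
\frac12\big\langle|M_k|^2+|M_{-k}|^2\big\rangle\ge\big\langle|M|^2e^{-W^2k^2Q}\big\rangle.
\end{equation}
\end{lemma}
\textit{Proof.} We have $\|T_k\psi\|=\|\psi\|$ and
\[
|(T_k\psi)_j-(T_k\psi)_{j-1}|^2
=|\psi_j|^2+|\psi_{j-1}|^2-2\Re\big(e^{ik}\psi_j\bar\psi_{j-1}\big).
\]
Average this over $\pm k$ and sum over $j$. Since $0\le2(1-\cos k)\le k^2$ and
$|\sum_j\psi_j\bar\psi_{j-1}|\le\|\psi\|^2\le Q(\psi)$, we get
\begin{align}\notag
\frac{Q(T_k\psi)+Q(T_{-k}\psi)}2
&=Q(\psi)+2W^2(1-\cos k)\,\Re\sum_{j=1}^n\psi_j\bar\psi_{j-1}\\
&\le(1+W^2k^2)\,Q(\psi).\label{Q_tw}
\end{align}
The twists preserve both $\Phi$ and the Lebesgue measure. Substituting $\psi=T_k\phi$ in
$\langle|M_k|^2\rangle$ and $\psi=T_{-k}\phi$ in $\langle|M_{-k}|^2\rangle$, we see that the left
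side of (\ref{tw}) equals
\[
Z^{-1}\int|M(\psi)|^2\,\Phi(\psi)\,\frac{e^{-Q(T_{-k}\psi)}+e^{-Q(T_k\psi)}}2\,d\psi.
\]
By the convexity of the exponential and (\ref{Q_tw}), the fraction here is at least
$e^{-(1+W^2k^2)Q(\psi)}$. Since $\Phi\ge0$, this proves (\ref{tw}). $\square$

\section{Analysis of the magnetization}
\begin{theorem}\label{t:M}
For $W\ge1$ and $E\in\mathbb{R}$ we have $\langle|M|^2\rangle\le4\pi e^3\,Wn^{3/2}$.
\end{theorem}
This is (\ref{main_M}), so Theorem \ref{t:M} completes the proof of Theorem \ref{thm:new}.

\medskip\noindent
\textit{Proof.} Set
\[
L=\frac{\sqrt n}{2\pi W},\qquad\mathcal{K}=\{2\pi l/n:\ l\in\mathbb{Z},\ |l|\le L\}.
\]
The set $\mathcal{K}$ is symmetric and has $2\lfloor L\rfloor+1\ge L$ elements. They are distinct
modulo $2\pi$, because $L<n/2$. For $k\in\mathcal{K}$ we have $W^2k^2\le1/n$, and so Lemmas
\ref{l:tw} and \ref{l:dil} yield
\[
\frac12\big\langle|M_k|^2+|M_{-k}|^2\big\rangle\ge(1+1/n)^{-2n-1}\langle|M|^2\rangle
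\ge e^{-3}\langle|M|^2\rangle.
\]
Sum these inequalities over $k\in\mathcal{K}$. By Parseval's identity
$\sum_{k\in\mathcal{K}}|M_k|^2\le n\|\phi\|^2\le nQ$, and by Lemma \ref{l:dil}
$\langle Q\rangle\le2n$. Hence
\[
Le^{-3}\langle|M|^2\rangle\le\sum_{k\in\mathcal{K}}\langle|M_k|^2\rangle
\le n\langle Q\rangle\le2n^2,
\]
which is the required bound. $\square$

\section{Appendix}
\textbf{Proof of Proposition \ref{p:dual}.}
Let $\partial_{p,q}$ be the derivative with respect to the entry $(p,q)$ of a matrix. If the
entries of a random matrix $G$ are complex linear combinations of centered jointly Gaussian
variables, then Taylor's and Wick's formulas give, for any polynomial $P$ in the entries,
\begin{equation}\label{Wick}
\mathbf{E}\{P(A+G)\}=\big(e^{\mathcal{L}_G}P\big)(A),\qquad
\mathcal{L}_G=\frac12\sum_{p,q,r,s}\mathbf{E}\{G_{pq}G_{rs}\}\,\partial_{p,q}\partial_{r,s}.
\end{equation}
The exponential series here has only finitely many nonzero terms.

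We apply (\ref{Wick}) to $P=\det$ and to $2n\times2n$ matrices indexed by the pairs $j\alpha$,
$1\le j\le n$, $\alpha=1,2$. Set
\[
A_{j\alpha,k\beta}=\delta_{jk}\Lambda_{\alpha\beta},\qquad
G_{j\alpha,k\beta}=-H_{jk}\delta_{\alpha\beta},\qquad
G'_{j\alpha,k\beta}=-i\delta_{jk}(X_j)_{\alpha\beta}.
\]
Bringing $\Lambda$ to a triangular form, we find
$\det(A+G)=\det(\lambda_1-H_n)\det(\lambda_2-H_n)$. The matrix $A+G'$ is block diagonal, and
$\det(A+G')=\prod_j\det(\Lambda-iX_j)$. So it suffices to show that
$e^{\mathcal{L}_G}\det=e^{\mathcal{L}_{G'}}\det$. By (\ref{ban}) and (\ref{X}),
\[
\mathcal{L}_G=\frac12\sum_{j,k,\alpha,\beta}J_{jk}\,
\partial_{j\alpha,k\alpha}\partial_{k\beta,j\beta},\qquad
\mathcal{L}_{G'}=-\frac12\sum_{j,k,\alpha,\beta}J_{jk}\,
\partial_{j\alpha,j\beta}\partial_{k\beta,k\alpha}.
\]
For all $p,q,r,s$ we have
\[
\partial_{p,q}\partial_{r,s}\det=-\partial_{p,s}\partial_{r,q}\det.
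\]
Indeed, for $p=r$ both sides vanish. For $p\ne r$ the left side is the determinant of the matrix
whose rows $p$ and $r$ are replaced by the coordinate vectors $e_q$ and $e_s$, and this is
antisymmetric in $q,s$. Taking $(p,q,r,s)=(j\alpha,k\alpha,k\beta,j\beta)$, we get
$\mathcal{L}_G\det=\mathcal{L}_{G'}\det$. The two operators have constant coefficients and hence
commute. By induction, $\mathcal{L}_G^m\det=\mathcal{L}_{G'}^m\det$ for all $m\ge0$, which proves
the proposition. $\square$

\end{document}
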